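\documentclass[final,1p,11pt,times]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\mathrm{R}}
\newcommand{\brk}{\underline{\mathrm{R}}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

\begin{document}

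\begin{frontmatter}

\title{{\bf A Linear Gap Between Real and Complex Border Rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alder--Strassen theorem implies that $n$ independent products of complex numbers cost $3n$ real multiplications. The theorem concerns tensor rank, and in general it fails for border rank, which measures the cost of approximate algorithms. We prove that the real border rank of $n$ complex products is also $3n$. Their complex border rank is $2n$, so the real border rank of a tensor of order three can be $3/2$ times its complex border rank, in arbitrarily large formats. The result is a special case of a lower bound for direct sums of nonsingular tensors over any field. Its proof describes limits of linear sections by valuated matroids and establishes a dichotomy for each summand. As applications, we find the real border rank of cyclic convolution, of multiplication modulo a squarefree polynomial, and of every real tensor that has a complex decomposition with linearly independent factors.
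\end{abstract}

\end{frontmatter}

\section{Introduction}

The rank of a bilinear map is the number of multiplications in a shortest bilinear algorithm for it.
For example, two complex numbers can be multiplied with three real multiplications, and not with two.
A classical theorem extends the lower bound to all algebras.

\begin{theorem}[Alder--Strassen, see \cite{AS81}]\label{thm:AS}
Let $A$ be a finite-dimensional associative unital algebra over a field, with $k$ maximal two-sided ideals. Then multiplication in $A$ has rank at least $2\dim A-k$.
\end{theorem}

For the real algebra $\RR^a\times\CC^n$, the bound is $a+3n$. It is attained by treating the factors one at a time.

We identify a bilinear map with a tensor of order three, or equivalently with a trilinear form. The rank $\rk_\FF(T)$ of a tensor $T$ over a field $\FF$ is the least number of terms $a^1\otimes a^2\otimes a^3$, with entries in $\FF$, that sum to $T$. For $\FF=\RR$ or $\CC$, the \emph{border rank} $\brk_\FF(T)$ is the least $r$ such that $T$ is a limit of tensors of rank at most $r$ over $\FF$. The rank and border rank of an algebra are those of its multiplication. Border rank is the cost of approximate bilinear algorithms \cite{BLR80}. In data analysis, it is the number of components needed to fit a tensor to arbitrary accuracy \cite{dSL08}. Both settings often call for real decompositions, while most of the theory is complex. This raises the following problem.

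\begin{center}
\emph{Can the real border rank of a tensor of order three exceed its complex border rank\\ by an arbitrarily large amount, or even by a constant factor?}
\end{center}

The real part of a complex rank one tensor has real rank at most three. Hence $\rk_\RR(T)\leq 3\,\rk_\CC(T)$ for real $T$, see \cite{Bal14}, and taking limits gives $\brk_\RR(T)\leq 3\,\brk_\CC(T)$. In the other direction, the real algebra $\CC$ has real border rank three and complex border rank two \cite{dSL08}; the locus of real border rank two is studied in \cite{SS17}. We know of no earlier family of tensors of order three for which the difference was shown to be unbounded.

The algebras $\CC^n$ are the natural candidates. Their real subrank, a notion dual to rank, was recently shown to be $n$ by Biaggi, Draisma and Eggleston \cite{BDE25}. For border rank there are two obstacles. First, the real tensors of rank at most $r$ are Zariski dense in the complex ones. So lower bounds that come from polynomial equations, such as flattenings, cannot distinguish the two fields. Second, the relevant statements about rank do not survive limits. The algebra $\RR[x]/(x^k)$ has rank $2k-1$ and border rank $k$, and border rank is not additive under direct sums \cite{Sch81}. The next example shows that limits can remove nearly all of the cost of working over $\RR$.

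\begin{example}\label{ex:shared}
Consider the real bilinear map $\CC\times\CC^n\to\CC^n$ that multiplies $n$ complex numbers by a common complex number. It is a pencil of $2n\times 2n$ matrices with eigenvalues $\pm i$, and its complex rank is $2n$. By Ja'Ja's formula for the rank of a pencil \cite{Ja79}, its real rank is $3n$, while every nearby pencil with distinct eigenvalues has real rank $2n+1$. Thus its real border rank is at most $2n+1$.
\end{example}

Our main result says that there is no such saving when the products are independent.

\begin{theorem}\label{thm:main}
For all integers $a,n\geq 0$, the real algebra $A=\RR^a\times\CC^n$ satisfies
$$
\brk_\RR(A)=\rk_\RR(A)=a+3n \qquad\text{and}\qquad \brk_\CC(A)=\rk_\CC(A)=a+2n.
$$
\end{theorem}

The case $a=0$ answers the problem above, with ratio $3/2$ and difference $n$. Every commutative semisimple real algebra has the form $\RR^a\times\CC^n$, so Theorem \ref{thm:AS} holds for the border rank of all these algebras.

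We deduce Theorem \ref{thm:main} from a bound that holds over every field $\FF$. Here we use the usual algebraic definition: $\brk_\FF(T)$ is the least $r$ for which there are vectors $a_i^s$ over the field of Laurent series $\FF((t))$ with
\begin{equation}\label{eq:border}
\sum_{i=1}^r a_i^1\otimes a_i^2\otimes a_i^3=T+O(t).
\end{equation}
Over $\RR$ the two definitions agree, see Lemma \ref{lem:series}.

\begin{definition}
A trilinear form $T$ on $\FF^d\times\FF^d\times\FF^d$ is \emph{nonsingular of size $d$} if the linear form $T(u,v,\cdot)$ is non-zero for all non-zero $u,v\in\FF^d$. The \emph{slice rank} $\sr(S)$ of a trilinear form $S$ is the minimum of $\codim U_1+\codim U_2+\codim U_3$ over all subspaces such that $S$ vanishes on $U_1\times U_2\times U_3$, see \cite{Tao16}.
\end{definition}

Multiplication in a division algebra of dimension $d$ is nonsingular of size $d$.

\begin{theorem}\label{thm:general}
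Let $\FF$ be a field. Let $S_1,\ldots,S_p$ be tensors of order three over $\FF$, and let $T_1,\ldots,T_n$ be nonsingular tensors over $\FF$ of sizes $d_1,\ldots,d_n\geq 2$. Then
$$
\brk_\FF(S_1\oplus\cdots\oplus S_p\oplus T_1\oplus\cdots\oplus T_n)\ \geq\ \sum_{i=1}^p\sr(S_i)+\frac32\sum_{j=1}^n d_j .
$$
\end{theorem}

The proof starts from the border substitution method of Bl\"aser and Lysikov \cite{BL16} and Landsberg and Micha\l ek \cite{LM17}. That method removes terms from \eqref{eq:border} by restricting the three factors to linear subspaces, takes the limits of the subspaces, and simplifies the limits using the symmetries of $T$. The difficulty is that we cannot choose the summand of $T$ in which each dimension is lost. We overcome it by removing the same \emph{fraction} of every term. Valuated matroids \cite{DW92} give a meaning to fractional restrictions, and the integrality of polymatroids \cite{Edm70} turns them back into true restrictions. The link between these two tools is familiar from discrete convex analysis \cite{Mur03}.

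Next we specialize to polynomial algebras. Winograd \cite{Win77} showed that $\RR[x]/(f)$ has real rank $2\deg f-k$, where $k$ is the number of distinct irreducible factors of $f$. Its complex border rank is $\deg f$. We obtain the real border rank.

\begin{theorem}\label{thm:poly}
Let $f\in\RR[x]$ be a non-constant polynomial with $2n$ non-real roots, all of them simple. The real roots may have any multiplicities. Then
$$
\brk_\RR\bigl(\RR[x]/(f)\bigr)=\deg f+n .
$$
\end{theorem}

We do not settle the following two questions.

\begin{question}
What is the real border rank of the real algebra $\CC[x]/(x^k)$?
\end{question}

\begin{question}
By Theorem \ref{thm:main}, the supremum of $\brk_\RR(T)/\brk_\CC(T)$ over non-zero real tensors of order three lies between $3/2$ and $3$. What is its value?
\end{question}

We study limits of linear sections in Section \ref{sec:limits}. Section \ref{sec:dichotomy} establishes the dichotomy and derives Theorems \ref{thm:general} and \ref{thm:main}. Section \ref{sec:examples} contains the proof of Theorem \ref{thm:poly} and examples over other fields. In Section \ref{sec:applications} we apply the results to convolution, to low rank approximation, and to cubic forms.

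\section{The limits of linear sections}\label{sec:limits}

This section describes the subspaces on which the terms of \eqref{eq:border} vanish, first for a set of terms and then for a fraction of every term. We begin by comparing the two definitions of real border rank. The comparison is standard.

\begin{lemma}\label{lem:series}
A real tensor $T$ is a limit of real tensors of rank at most $r$ if and only if \eqref{eq:border} has a solution over $\RR((t))$.
\end{lemma}

\begin{proof}
Suppose $T$ is such a limit. Then for every $\epsilon>0$ there are real vectors $a_i^s$ such that all entries of $\sum_i a_i^1\otimes a_i^2\otimes a_i^3-T$ have absolute value less than $\epsilon$. By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR98}, the same statement holds over the real closed field of real Puiseux series. We take $\epsilon=t$, and then replace $t$ by a power of $t$ to make all exponents integers. Conversely, a solution of \eqref{eq:border} can be truncated to a solution in Laurent polynomials, which we evaluate at real $t\to0$.
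\end{proof}

For the rest of this section and the next, we fix a field $\FF$, an integer $r$, and a direct sum
$$
T=T_1\oplus\cdots\oplus T_m \qquad\text{with}\qquad \brk_\FF(T)\leq r .
$$
The summands are arbitrary. Padding a tensor with zeros changes neither its border rank nor its slice rank, so we assume that $T_j$ has format $d_j\times d_j\times d_j$. We index its coordinates in each factor by a set $E_j$ of size $d_j$, which we call a \emph{block}. Let $E=E_1\sqcup\cdots\sqcup E_m$ and $D=|E|$. After adding a zero summand, we may assume $D\geq r$. We write $[r]=\{1,\ldots,r\}$.

Given a solution of \eqref{eq:border} and $s\in\{1,2,3\}$, we form the $D\times(r+D)$ matrix
$$
M_s=\bigl(\,a_1^s\ \cdots\ a_r^s\ \big|\ \mathrm{Id}_D\,\bigr),
$$
with columns indexed by $[r]\sqcup E$. A \emph{basis} of $M_s$ is a set $B$ of $D$ column indices such that the submatrix $M_s[B]$ is invertible. We denote by $v_s(B)$ the order in $t$ of $\det M_s[B]$. We abbreviate $(B\setminus\{e\})\cup\{e'\}$ to $B-e+e'$.

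\begin{lemma}\label{lem:normal}
There is a solution of \eqref{eq:border} with the following properties, for $s=1,2,3$.
\begin{enumerate}[(a)]
\item The vectors $a_1^s,\ldots,a_r^s$ are linearly independent over $\FF((t))$.
\item If $B$ and $B-e+e'$ are bases of $M_s$, where $e\in E\cap B$ and $e'\in E\setminus B$ lie in different blocks, then $v_s(B)\neq v_s(B-e+e')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any solution. Choose $r$ distinct coordinate vectors, and add $\lambda$ times the $i$-th of them to $a_i^s$. The $r\times r$ minor in these coordinates is a monic polynomial in $\lambda$. Hence $\lambda=t^k$ gives (a) and preserves \eqref{eq:border}, for all large $k$.

Now replace $t$ by $t^{2m}$. The error in \eqref{eq:border} becomes $O(t^{2m})$, and every $v_s(B)$ becomes a multiple of $2m$. Let $(c_1,c_2,c_3)=(1,1,-2)$, and multiply the coordinates of $a_i^s$ in the block $E_j$ by $t^{c_sj}$. This preserves (a). An entry of the sum in \eqref{eq:border} whose indices lie in $E_{j_1},E_{j_2},E_{j_3}$ is multiplied by $t^{j_1+j_2-2j_3}$. The exponent is zero on the support of $T$, and it is always greater than $-2m$. So \eqref{eq:border} still holds.

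Up to sign, $\det M_s[B]$ is the minor of the vectors $a_i^s$, $i\in B\cap[r]$, in the rows $E\setminus B$. Therefore
$$
v_s(B)\equiv c_s\sum_{j=1}^m j\,|E_j\setminus B| \pmod{2m}.
$$
Exchanging $e\in E_j$ for $e'\in E_{j'}$ changes the right side by $c_s(j-j')$. If $j\neq j'$, this number is non-zero and has absolute value less than $2m$. This proves (b).
\end{proof}

We fix a solution as in Lemma \ref{lem:normal}.

\begin{definition}
A basis $B$ of $M_s$ is \emph{minimal} if $v_s(B)\leq v_s(B')$ for every basis $B'$ of $M_s$ with $B'\cap[r]=B\cap[r]$.
\end{definition}

The set $B\cap[r]$ lists the terms that we remove by restricting the $s$-th factor. When $B$ is minimal, the set $B\cap E$ records the dimensions that remain in the limit.

\begin{lemma}\label{lem:vanish}
Let $B_s$ be a minimal basis of $M_s$ for $s=1,2,3$, and suppose that $[r]\subseteq B_1\cup B_2\cup B_3$. Then for every $j$ there are subspaces $U_1,U_2,U_3\subseteq\FF^{E_j}$, with $\dim U_s=|B_s\cap E_j|$, such that $T_j$ vanishes on $U_1\times U_2\times U_3$.
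\end{lemma}

\begin{proof}
For $e\in B_s\cap E$, let $u_e^s\in\FF((t))^E$ be the row of $M_s[B_s]^{-1}$ indexed by $e$. Then
\begin{equation}\label{eq:kill}
u_e^s\cdot a_i^s=0\qquad\text{for all } i\in B_s\cap[r].
\end{equation}
The vector $u_e^s$ has coordinate one at $e$, and coordinate zero at the other elements of $B_s\cap E$. By Cramer's rule, its coordinate at $e'\in E\setminus B_s$ is
$$
\pm\,\frac{\det M_s[B_s-e+e']}{\det M_s[B_s]} .
$$
This is a power series in $t$, because $B_s$ is minimal. By Lemma \ref{lem:normal}(b), its constant term is zero when $e$ and $e'$ lie in different blocks. Hence the vector $\bar u_e^s\in\FF^E$ obtained by setting $t=0$ is defined and is supported on the block that contains $e$. The vectors $\bar u_e^s$, for $e\in B_s\cap E$, are linearly independent. Let $U_s$ be the span of those with $e\in B_s\cap E_j$.

Take $e_s\in B_s\cap E_j$ for $s=1,2,3$, and evaluate both sides of \eqref{eq:border} at $(u_{e_1}^1,u_{e_2}^2,u_{e_3}^3)$. Each $i\in[r]$ lies in some $B_s$, so the left side vanishes by \eqref{eq:kill}. The three vectors have power series entries, so the constant term of the right side is $T_j(\bar u_{e_1}^1,\bar u_{e_2}^2,\bar u_{e_3}^3)$. Thus $T_j$ vanishes on $U_1\times U_2\times U_3$.
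\end{proof}

We now remove a fraction $x$ of every term. Part (b) of the next lemma is an instance of the fact that the optimal bases of a valuated matroid form a matroid \cite{DW92}; we give the short argument.

\begin{lemma}\label{lem:random}
For $s\in\{1,2,3\}$ and $x\in[0,1]$, there is a probability distribution $\pi_{s,x}$ on the bases $B$ of $M_s$ such that:
\begin{enumerate}[(a)]
\item every $i\in[r]$ lies in $B$ with probability $x$;
\item $\pi_{s,x}$ is supported on a family $\Bcal_{s,x}$ of minimal bases of $M_s$, and $\Bcal_{s,x}$ is the set of bases of a matroid on $[r]\sqcup E$;
\item the map $x\mapsto\pi_{s,x}$ is measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:normal}(a), every subset of $[r]$ can be extended to a basis by elements of $E$. So the distributions that satisfy (a) form a non-empty polytope. We minimize the expected value of $v_s(B)$ over this polytope, and let $\pi_{s,x}$ be the lexicographically smallest minimizer. It is a semialgebraic function of $x$, which gives (c).

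By linear programming duality, there are real numbers $\mu_0,\ldots,\mu_r$ such that
$$
w(B):=v_s(B)-\mu_0-\sum_{i\in B\cap[r]}\mu_i
$$
is non-negative on all bases and zero on the support of $\pi_{s,x}$. Let $\Bcal_{s,x}$ be the set of bases with $w(B)=0$. They are minimal, since $w(B)-v_s(B)$ depends only on $B\cap[r]$.

Let $B,B'\in\Bcal_{s,x}$ and $e\in B\setminus B'$. The Grassmann--Pl\"ucker relation reads
$$
\det M_s[B]\,\det M_s[B']=\sum_{e'\in B'\setminus B}\pm\det M_s[B-e+e']\,\det M_s[B'-e'+e].
$$
Some non-zero term on the right has order at most $v_s(B)+v_s(B')$. For the corresponding $e'$ we have
$$
w(B-e+e')+w(B'-e'+e)\leq w(B)+w(B')=0.
$$
Hence $B-e+e'\in\Bcal_{s,x}$, which is the basis exchange axiom.
\end{proof}

\begin{definition}\label{def:loss}
The \emph{loss} of the $j$-th summand in the $s$-th factor is the function
$$
y_{s,j}:[0,1]\to[0,d_j],\qquad y_{s,j}(x)=\EE\,|E_j\setminus B|,
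$$
where $B$ is drawn from $\pi_{s,x}$.
\end{definition}

Every basis satisfies $|E\setminus B|=|B\cap[r]|$. By Lemma \ref{lem:random}(a), it follows that
\begin{equation}\label{eq:total}
\sum_{j=1}^m y_{s,j}(x)=rx .
\end{equation}
In particular, $y_{s,j}(0)=0$ for all $s$ and $j$.

\section{A dichotomy for nonsingular summands}\label{sec:dichotomy}

We now prove Theorems \ref{thm:general} and \ref{thm:main}. The plan is to bound the losses of each summand from below and compare with \eqref{eq:total}. We first record the ways in which a nonsingular tensor can vanish on a product of subspaces.

\begin{lemma}\label{lem:nonsingular}
Suppose a nonsingular tensor of size $d$ vanishes on $U_1\times U_2\times U_3$. Then some $U_s$ is zero, or $\dim U_1+\dim U_2+\dim U_3\leq 3d/2$.
\end{lemma}

\begin{proof}
Call the tensor $S$. By definition, the square matrices $S(u,\cdot,\cdot)$ and $S(\cdot,v,\cdot)$ are invertible for non-zero $u$ and $v$. Thus $S(u,\cdot,w)\neq0$ for non-zero $u$ and $w$, so $S(\cdot,\cdot,w)$ is invertible too. If $U_1\neq0$, then $U_2$ and $U_3$ are orthogonal under a non-degenerate pairing, and $\dim U_2+\dim U_3\leq d$. If all three subspaces are non-zero, we add the three inequalities of this kind.
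\end{proof}

The two alternatives in Lemma \ref{lem:nonsingular} do not define a convex set of dimension vectors, so they need not pass to expected values. We show that they do pass to the losses of Definition \ref{def:loss}. The reason is that we can move between triples of bases in steps that change each dimension by at most one. A single step out of the first alternative cannot reach the second, unless the second already holds.

We use the following facts. Let $G$ be a finite set. For $z\in\RR^G$ and $A\subseteq G$, write $z(A)=\sum_{e\in A}z_e$, and let $\one_A$ be the indicator vector of $A$. An \emph{integral base polytope} is a set
$$
\{\,z\in\RR^G:\ z(A)\leq g(A)\text{ for all }A\subseteq G,\ \ z(G)=g(G)\,\},
$$
where $g$ is an integer-valued submodular function with $g(\emptyset)=0$. The convex hull of the indicator vectors of the bases of a matroid is an example, and these vectors are its only integer points.

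\begin{theorem}[{See \cite{Edm70}, \cite[Section 3]{Fuj05} and \cite[Chapter 4]{Mur03}}]\label{thm:polymatroid}
\leavevmode
\begin{enumerate}[(i)]
\item An integral base polytope is the convex hull of its integer points.
\item A Minkowski sum of integral base polytopes is an integral base polytope. Each of its integer points is a sum of integer points of the summands.
\item A non-empty intersection of an integral base polytope with a box with integer bounds is an integral base polytope.
\item Let $z,z'$ be integer points of an integral base polytope $Q$, with $z_e<z'_e$. Then there is $e'$ with $z_{e'}>z'_{e'}$ such that $z+\one_{\{e\}}-\one_{\{e'\}}\in Q$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:dichotomy}
Let $x_1,x_2,x_3\in[0,1]$ satisfy $x_1+x_2+x_3\geq1$. Fix $j$, and write $d=d_j$ and $y_s=y_{s,j}(x_s)$.
\begin{enumerate}[(a)]
\item We have $y_1+y_2+y_3\geq\sr(T_j)$.
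\item If $T_j$ is nonsingular and $d\geq2$, then $y_s=d$ for some $s$, or $y_1+y_2+y_3\geq 3d/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=[r]\sqcup E^1\sqcup E^2\sqcup E^3$, where each $E^s$ is a copy of $E$, and let $E_j^s\subseteq E^s$ be the copy of $E_j$. We regard the bases of $M_s$ as subsets of $[r]\sqcup E^s$. Let $P_s\subseteq\RR^G$ be the convex hull of the vectors $\one_B$ with $B\in\Bcal_{s,x_s}$. It is an integral base polytope, by Lemma \ref{lem:random}(b). Define
$$
Q=\{\,z\in P_1+P_2+P_3:\ z_i\geq1\text{ for all }i\in[r]\,\}.
$$
Let $q=\EE\,\one_{B_1}+\EE\,\one_{B_2}+\EE\,\one_{B_3}$, where $B_s$ is drawn from $\pi_{s,x_s}$. Then $q_i=x_1+x_2+x_3\geq1$ for $i\in[r]$, so $q\in Q$. Moreover, $q(E_j^s)=d-y_s$. By Theorem \ref{thm:polymatroid}(i)--(iii), the set $Q$ is an integral base polytope and $q$ is a convex combination of its integer points.

By Theorem \ref{thm:polymatroid}(ii), an integer point $z\in Q$ equals $\one_{B_1}+\one_{B_2}+\one_{B_3}$ for some $B_s\in\Bcal_{s,x_s}$. These bases are minimal and their union contains $[r]$. So Lemma \ref{lem:vanish} gives:
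\begin{equation}\label{eq:integer}
T_j\text{ vanishes on a product of subspaces of dimensions } z(E_j^1),\ z(E_j^2),\ z(E_j^3).
\end{equation}
Hence $\sum_s(d-z(E_j^s))\geq\sr(T_j)$ at every integer point of $Q$. The same linear inequality holds at $q$, which proves (a).

For (b), suppose that neither alternative holds. Then $q(E_j^s)>0$ for all $s$, and $\sum_s q(E_j^s)>3d/2$. So some integer point $z\in Q$ has $\sum_s z(E_j^s)>3d/2$. By \eqref{eq:integer} and Lemma \ref{lem:nonsingular}, one of the three terms is zero, say $z(E_j^1)=0$. The other two are at most $d$ and sum to more than $3d/2$. Each of them is therefore an integer greater than $d/2\geq1$. Thus
$$
z(E_j^2)\geq2\qquad\text{and}\qquad z(E_j^3)\geq2 .
$$
Since $q(E_j^1)>0$, there are an integer point $z'\in Q$ and an element $e\in E_j^1$ with $z'_e>0=z_e$. By Theorem \ref{thm:polymatroid}(iv), there is $e'$ with $z_{e'}>z'_{e'}\geq0$ such that
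$$
z''=z+\one_{\{e\}}-\one_{\{e'\}}\in Q .
$$
The element $e'$ is not in $E_j^1$, because $z$ vanishes there. Hence $z''(E_j^1)=1$, while $z''(E_j^2)\geq1$ and $z''(E_j^3)\geq1$. Also $\sum_s z''(E_j^s)\geq\sum_s z(E_j^s)>3d/2$. So \eqref{eq:integer}, applied to $z''$, contradicts Lemma \ref{lem:nonsingular}.
\end{proof}

It remains to average over $x$. We use three uniform random variables with constant sum, a construction due to Gaffke and R\"uschendorf \cite{GR81}. For part (a) of the next lemma they are the arguments of the losses, and for part (b) they are the values.

\begin{lemma}\label{lem:average}
Let $d>0$, let $y_1,y_2,y_3:[0,\frac23]\to[0,d]$ be measurable functions with $y_s(0)=0$, and let
$$
I=\frac32\sum_{s=1}^3\int_0^{2/3}y_s(x)\,\mathrm{d}x .
$$
\begin{enumerate}[(a)]
\item If $\sum_s y_s(x_s)\geq\sigma$ whenever $x_1+x_2+x_3=1$, then $I\geq\sigma$.
\item Suppose that, whenever $x_1+x_2+x_3\geq1$, we have $y_s(x_s)=d$ for some $s$ or $\sum_s y_s(x_s)\geq3d/2$. Then $I\geq3d/2$.
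\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$
\bigl(\phi_1(u),\phi_2(u),\phi_3(u)\bigr)=
\begin{cases}
(u,\ u+\frac12,\ 1-2u) & \text{if } 0<u<\frac12,\\[2pt]
(u,\ u-\frac12,\ 2-2u) & \text{if } \frac12<u<1.
\end{cases}
$$
Each $\phi_s$ takes values in $(0,1)$ and preserves Lebesgue measure, and $\phi_1+\phi_2+\phi_3=\frac32$. For (a), set $x_s=\frac23\phi_s(u)$ and integrate over $u$.

For (b), let $X_s(c)=\{x\in[0,\frac23]: y_s(x)<c\}$, where $c>0$. This set contains $0$, and its Lebesgue measure $|X_s(c)|$ is at most its supremum. Fix $u$ and set $c_s=d\,\phi_s(u)$. If $x_s\in X_s(c_s)$ for $s=1,2,3$, then $y_s(x_s)<d$ for all $s$ and $\sum_s y_s(x_s)<3d/2$. The hypothesis forces $x_1+x_2+x_3<1$. Taking suprema, we obtain
$$
\sum_{s=1}^3\bigl|X_s(d\,\phi_s(u))\bigr|\leq1 .
$$
By Fubini's theorem,
$$
\int_0^{2/3}\bigl(d-y_s(x)\bigr)\,\mathrm{d}x=\int_0^d|X_s(c)|\,\mathrm{d}c=d\int_0^1\bigl|X_s(d\,\phi_s(u))\bigr|\,\mathrm{d}u .
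$$
Summing over $s$ gives $2d-\frac23I\leq d$. Hence $I\geq3d/2$.
\end{proof}

\begin{remark}
Each alternative in Lemma \ref{lem:average}(b) gives a case of equality. One is $y_s(x)=3dx/2$, where the summand is lost gradually. The other is a triple of step functions that jump from $0$ to $d$ at points $\theta_1,\theta_2,\theta_3\in(0,\frac23)$ with sum one.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $r$ be the border rank of the direct sum. We list all of its summands as $T_1,\ldots,T_m$, with the conventions of Section \ref{sec:limits}. The nonsingular summands need no padding. Let
$$
I_j=\frac32\sum_{s=1}^3\int_0^{2/3}y_{s,j}(x)\,\mathrm{d}x .
$$
By \eqref{eq:total},
$$
\sum_{j=1}^m I_j=\frac92\int_0^{2/3}rx\,\mathrm{d}x=r .
$$
Proposition \ref{prop:dichotomy}(a) and Lemma \ref{lem:average}(a) give $I_j\geq\sr(T_j)$ for every summand. Proposition \ref{prop:dichotomy}(b) and Lemma \ref{lem:average}(b) give $I_j\geq3d_j/2$ for every nonsingular summand of size at least two. The theorem follows by adding these bounds.
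\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The multiplication tensor of a product of algebras is the direct sum of their multiplication tensors. Over $\RR$, the algebra $\RR$ has slice rank one and the algebra $\CC$ is nonsingular of size two. Lemma \ref{lem:series} and Theorem \ref{thm:general} give $\brk_\RR(A)\geq a+3n$. Three multiplications for each factor $\CC$ give $\rk_\RR(A)\leq a+3n$. Finally, $A\otimes_\RR\CC$ is a product of $a+2n$ copies of $\CC$. Its multiplication tensor has rank at most $a+2n$, and its flattenings have rank $a+2n$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Polynomial algebras}

To prove Theorem \ref{thm:poly}, we need the contribution of a multiple real root. This is a known computation, which we include for completeness.

\begin{lemma}\label{lem:truncated}
Multiplication in $\RR[x]/(x^k)$ has slice rank $k$.
\end{lemma}

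\begin{proof}
The slice rank is at most the dimension $k$. The multiplication tensor is isomorphic to the trilinear form that sends $(u,v,w)$ to the coefficient of $x^{k-1}$ in $uvw$. Suppose this form vanishes on $U_1\times U_2\times U_3$. Let $L_s\subseteq\{0,\ldots,k-1\}$ be the set of numbers that do not occur as the order at $x=0$ of a non-zero element of $U_s$. Then $|L_s|=\codim U_s$.

The form is non-zero on three elements whose orders sum to $k-1$. So every point of the triangular grid $\{i\in\mathbb{Z}_{\geq0}^3: i_1+i_2+i_3=k-1\}$ lies on one of the lines $\{i_s=c\}$ with $c\in L_s$. Covering this grid takes at least $k$ lines. Indeed, a side of the triangle contains $k$ grid points, so a cover by fewer than $k$ lines includes that side, and we remove it and use induction on $k$. Hence $|L_1|+|L_2|+|L_3|\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $k_1,\ldots,k_p$ be the multiplicities of the real roots of $f$. By the Chinese remainder theorem,
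$$
\RR[x]/(f)\cong\RR[x]/(x^{k_1})\times\cdots\times\RR[x]/(x^{k_p})\times\CC^n .
$$
Theorem \ref{thm:general} and Lemma \ref{lem:truncated} give the lower bound $k_1+\cdots+k_p+3n=\deg f+n$.

For the upper bound, perturb the real roots of $f$ to distinct real numbers. The resulting algebra is $\RR^{\deg f-2n}\times\CC^n$, which has rank $\deg f+n$. Its structure constants in the monomial basis converge to those of $\RR[x]/(f)$.
\end{proof}

\begin{example}
Let $f=x^3(x^2+1)(x^2+4)$. Multiplication modulo $f$ has complex border rank $7$ and real rank $11$. Its real border rank is $9$. Approximation saves two multiplications at the triple root and none at the non-real roots.
\end{example}

\subsection{Quadratic extensions}

Theorem \ref{thm:general} is sharp over every field that has a quadratic extension.

\begin{corollary}\label{cor:quadratic}
Let $L_1,\ldots,L_n$ be quadratic extensions of a field $\FF$. Then the algebra $\FF^a\times L_1\times\cdots\times L_n$ has rank and border rank $a+3n$ over $\FF$.
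\end{corollary}

\begin{proof}
Theorem \ref{thm:general} gives the lower bound. Each $L_j$ has rank at most three, since a product of two linear polynomials can be interpolated from its values at $0$ and $1$ and its coefficient of $x^2$.
\end{proof}

\begin{example}
Let $q$ be a prime power and let $N$ divide $q^2-1$. Over $\FF_q$, the polynomial $x^N-1$ is squarefree. It has $\gcd(N,q-1)$ linear factors, and its other irreducible factors are quadratic. So $\FF_q[x]/(x^N-1)$ has border rank $\frac12\bigl(3N-\gcd(N,q-1)\bigr)$ over $\FF_q$. Over $\FF_{q^2}$, its border rank is $N$.
\end{example}

\section{Applications}\label{sec:applications}

We apply Theorem \ref{thm:main} to three problems in which a complex decomposition is known and a real one is wanted.

\subsection{Convolution}

The discrete Fourier transform computes a convolution on a finite abelian group $\Gamma$ with $|\Gamma|$ multiplications over $\CC$. Exact algorithms over $\RR$ need more \cite{Win77,AS81}. We find that approximate algorithms over $\RR$ need just as many as exact ones.

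\begin{corollary}
Let $\Gamma$ be a finite abelian group with $a$ elements of order at most two. Convolution of real functions on $\Gamma$ has real rank and real border rank $(3|\Gamma|-a)/2$. In particular, cyclic convolution of length $N$ has real border rank $\lfloor(3N-1)/2\rfloor$.
\end{corollary}

\begin{proof}
Convolution is multiplication in the group algebra $\RR[\Gamma]$. The group has $a$ real characters, and the others come in conjugate pairs. So $\RR[\Gamma]\cong\RR^a\times\CC^{(|\Gamma|-a)/2}$, and Theorem \ref{thm:main} applies. A cyclic group has $a=1$ or $a=2$, according to whether its order is odd or even.
\end{proof}

\subsection{Low rank approximation}

A common model for a real tensor $T\in\RR^{n_1}\otimes\RR^{n_2}\otimes\RR^{n_3}$ is
\begin{equation}\label{eq:model}
T=\sum_{i=1}^N b_i^1\otimes b_i^2\otimes b_i^3,\qquad b_1^s,\ldots,b_N^s\in\CC^{n_s}\text{ linearly independent for }s=1,2,3.
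\end{equation}
For example, a real damped oscillation contributes a conjugate pair of terms. By Kruskal's theorem \cite{Kru77}, the $N$ terms are unique up to order. Hence conjugation permutes them. One might hope to fit $T$ by a real decomposition with only a few more than $N$ terms, by letting the terms diverge. Example \ref{ex:shared} shows that this can succeed without linear independence. In the model \eqref{eq:model} it cannot.

\begin{theorem}
Let $1\leq N\leq\min\{n_1,n_2,n_3\}$, and let $\sigma_N$ be the variety of tensors of format $n_1\times n_2\times n_3$ with complex border rank at most $N$.
\begin{enumerate}[(i)]
\item If a real tensor $T$ has the form \eqref{eq:model} with exactly $n$ conjugate pairs of non-real terms, then $\brk_\RR(T)=\rk_\RR(T)=N+n$. In particular, $T$ has positive distance from the set of real tensors of rank less than $N+n$.
\item The real border ranks that occur on non-empty Euclidean open subsets of a Zariski dense open part of the real locus of $\sigma_N$, namely the real tensors of the form \eqref{eq:model}, are exactly
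$$
N,\ N+1,\ \ldots,\ \lfloor 3N/2\rfloor .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
We rescale the vectors so that real terms have real factors and conjugate terms have conjugate factors. For each $s$, the real factors together with the real and imaginary parts of one factor from each pair are $N$ linearly independent real vectors. Hence, in suitable real coordinates, $T$ is the form
$$
\sum_{i=1}^{N-2n}u_iv_iw_i+\sum_{j=1}^n\re(u'_jv'_jw'_j),\qquad u_i,v_i,w_i\in\RR,\quad u'_j,v'_j,w'_j\in\CC,
$$
padded with zeros. This form is isomorphic to the multiplication tensor of $\RR^{N-2n}\times\CC^n$. So (i) follows from Theorem \ref{thm:main}.

The complex tensors of the form \eqref{eq:model} are one orbit of a product of general linear groups. The orbit is dense in $\sigma_N$, so it is Zariski open in $\sigma_N$. Every $n$ with $0\leq n\leq N/2$ occurs at one of its real points. It remains to see that $n$ is locally constant. Apply general real linear maps that take $T$ to a tensor of format $2\times N\times N$. The result is a pencil with $N$ distinct eigenvalues, of which exactly $2n$ are non-real. This count does not change under small real perturbations of $T$.
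\end{proof}

\subsection{Cubic forms}

The \emph{real border Waring rank} of a real cubic form is the least $r$ such that the form is a limit of sums of $r$ cubes of real linear forms. We determine it for the real forms of the Fermat cubic.

\begin{corollary}
The cubic form
$$
\sum_{i=1}^a x_i^3+\sum_{j=1}^n\bigl(y_j^3-3y_jz_j^2\bigr)
$$
is a sum of $a+2n$ cubes of complex linear forms. Its real border Waring rank is $a+3n$.
\end{corollary}

\begin{proof}
The upper bounds follow from
$$
y^3-3yz^2=\tfrac12(y+iz)^3+\tfrac12(y-iz)^3=2y^3-\tfrac12(y+z)^3-\tfrac12(y-z)^3 .
$$
The symmetric tensor of the cubic is isomorphic to the multiplication tensor of $\RR^a\times\CC^n$. A sum of $r$ real cubes has real tensor rank at most $r$. So the lower bound follows from Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{BDE25}

\bibitem[AS81]{AS81}
A.~Alder and V.~Strassen.
\newblock On the algorithmic complexity of associative algebras.
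\newblock {\em Theoretical Computer Science}, 15:201--211, 1981.

\bibitem[Bal14]{Bal14}
E.~Ballico.
\newblock An upper bound for the real tensor rank and the real symmetric tensor rank in terms of the complex ranks.
\newblock {\em Linear and Multilinear Algebra}, 62, 2014.

\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real Algebraic Geometry}.
\newblock Springer, 1998.

\bibitem[BDE25]{BDE25}
B.~Biaggi, J.~Draisma, and S.~Eggleston.
\newblock Real subrank of order-three tensors.
\newblock arXiv:2503.17273, 2025.

\bibitem[BL16]{BL16}
M.~Bl\"aser and V.~Lysikov.
\newblock On degeneration of tensors and algebras.
\newblock In {\em Mathematical Foundations of Computer Science (MFCS)}, 2016.

\bibitem[BLR80]{BLR80}
D.~Bini, G.~Lotti, and F.~Romani.
\newblock Approximate solutions for the bilinear form computational problem.
\newblock {\em SIAM Journal on Computing}, 9:692--697, 1980.

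\bibitem[dSL08]{dSL08}
V.~de~Silva and L.-H. Lim.
\newblock Tensor rank and the ill-posedness of the best low-rank approximation problem.
\newblock {\em SIAM Journal on Matrix Analysis and Applications}, 30:1084--1127, 2008.

\bibitem[DW92]{DW92}
A.~W.~M. Dress and W.~Wenzel.
\newblock Valuated matroids.
\newblock {\em Advances in Mathematics}, 93:214--250, 1992.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
\newblock Submodular functions, matroids, and certain polyhedra.
\newblock In {\em Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem[Fuj05]{Fuj05}
S.~Fujishige.
\newblock {\em Submodular Functions and Optimization}.
\newblock Elsevier, second edition, 2005.

\bibitem[GR81]{GR81}
N.~Gaffke and L.~R\"uschendorf.
\newblock On a class of extremal problems in statistics.
\newblock {\em Mathematische Operationsforschung und Statistik, Series Optimization}, 12:123--135, 1981.

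\bibitem[Ja79]{Ja79}
J.~Ja'Ja'.
\newblock Optimal evaluation of pairs of bilinear forms.
\newblock {\em SIAM Journal on Computing}, 8:443--462, 1979.

\bibitem[Kru77]{Kru77}
J.~B. Kruskal.
\newblock Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics.
\newblock {\em Linear Algebra and its Applications}, 18:95--138, 1977.

\bibitem[LM17]{LM17}
J.~M. Landsberg and M.~Micha{\l}ek.
\newblock On the geometry of border rank decompositions for matrix multiplication and other tensors with symmetry.
\newblock {\em SIAM Journal on Applied Algebra and Geometry}, 1:2--19, 2017.

\bibitem[Mur03]{Mur03}
K.~Murota.
\newblock {\em Discrete Convex Analysis}.
\newblock SIAM, 2003.

\bibitem[Sch81]{Sch81}
A.~Sch\"onhage.
\newblock Partial and total matrix multiplication.
\newblock {\em SIAM Journal on Computing}, 10:434--455, 1981.

\bibitem[SS17]{SS17}
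A.~Seigal and B.~Sturmfels.
\newblock Real rank two geometry.
\newblock {\em Journal of Algebra}, 484:310--333, 2017.

\bibitem[ST16]{Tao16}
W.~Sawin and T.~Tao.
\newblock Notes on the ``slice rank'' of tensors.
\newblock {\em What's new} (blog), 2016.

\bibitem[Win77]{Win77}
S.~Winograd.
\newblock Some bilinear forms whose multiplicative complexity depends on the field of constants.
\newblock {\em Mathematical Systems Theory}, 10:169--180, 1977.

\end{thebibliography}

\end{document}
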